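\documentclass[11pt]{amsart}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\def \RR{\mathbb R}
\def \SS{\mathbb S}
\def \C{\mathcal C}
\def \E{\mathcal E}
\def \O{\mathcal O}
\def \W{\widetilde{W}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Brownian motion in an arbitrary cone]{Brownian motion conditioned to stay in an arbitrary cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R.~Garbit proved that Brownian motion conditioned to stay in a smooth convex cone for a unit of time converges weakly when its starting point tends to the vertex. We characterize the open cones for which this limit theorem holds. They include all connected cones with a continuous boundary and all starlike cones, but there are connected counterexamples in every dimension $d\geq 3$. We also show that the meander exists in every connected cone, and that it is the limit whenever the conditioning event is at worst polynomially unlikely.
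\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The aim of this paper is to determine the cones in which a Brownian motion, conditioned to survive for a unit of time, has a limit when its starting point tends to the vertex. No regularity of the boundary is assumed.

Fix $d\geq 2$. We write $\C_\infty$ for the space of continuous paths $[0,\infty)\to\RR^d$ with the topology of locally uniform convergence, $(X_t)$ for the canonical process, $W_x$ for the law of Brownian motion started at $x$, and $\Rightarrow$ for weak convergence. Let $\O$ be a non-empty \emph{connected} open subset of the sphere $\SS^{d-1}$, let $C=\{r\theta:r>0,\ \theta\in\O\}$, and let $\tau_C$ be the exit time from $C$. For $x\in C$, put
$$V(x)=W_x(\tau_C>1)\;,\qquad \W^C_{x,t}=W_x(\,*\,\vert\,\tau_C>t)\;.$$

Let $L$ be the Laplace--Beltrami operator and $\sigma$ the surface measure of the sphere. The operator $-L$, with form domain $H^1_0(\O)$, has eigenvalues $0\leq\lambda_1<\lambda_2\leq\cdots$ and an orthonormal basis of eigenfunctions $m_j$, with $m_1>0$. Set
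$$\nu=\tfrac d2-1,\quad \alpha_j=\sqrt{\lambda_j+\nu^2},\quad \gamma_j=\alpha_j-\nu,\quad u(r\theta)=r^{\gamma_1}m_1(\theta)\;.$$
The function $u$ is harmonic in $C$. For $t\in(0,1]$ and $y\in C$, define
\begin{equation}\label{density}
e(t,y)=h(t,y)\,W_y(\tau_C>1-t),\qquad h(t,y)=c\,t^{-\alpha_1-1}u(y)e^{-|y|^2/2t}\;,
\end{equation}
where $c$ is chosen so that $\int_C h(1,y)\,dy=1$. Finally, let $\kappa^{-1}=c\,2^{\alpha_1}\Gamma(\alpha_1+1)$.

Our main result is the following characterization.

\begin{theorem}\label{main}
For a connected open cone $C$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\W^C_{x,1}$ converges weakly on $\C_\infty$ as $x\in C\to 0$;
\item[(ii)] for some $\rho\in(0,1]$, the ratio $V/u$ is bounded on $\{x\in C:|x|=\rho\}$;
\item[(iii)] there is a constant $K$ such that
$$|m_j|\leq (K\alpha_j)^{\alpha_j/2}\,m_1\quad\mbox{on }\O,\mbox{ for all }j\geq 2\;.$$
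\end{enumerate}
If they hold, the limit $\W^C_{0,1}$ has the entrance density~\eqref{density}, and for each $t\in(0,1]$ the laws of $(X_s)_{s\geq t}$ under $\W^C_{x,1}$ and $\W^C_{0,1}$ are at total variation distance $O(|x|^{\min(2,\alpha_2-\alpha_1)})$.\\
If they fail, there is a sequence $x_n\to0$ such that $\W^C_{x_n,1}(|X_1|\leq M)\to 0$ for every $M$.
\end{theorem}

The limit law itself, which we call the $C$-Brownian meander, exists without any hypothesis.

\begin{theorem}\label{every}
For every connected open cone $C$, there is a law $\W^C_{0,1}$ on $\C_\infty$, with entrance density~\eqref{density}, such that for any sequence $x_n\in C\to0$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\W^C_{x_n,1}\Rightarrow\W^C_{0,1}$;
\item[(b)] the laws $\W^C_{x_n,1}(X_1\in dy)$ are tight in $\RR^d$;
\item[(c)] $V(x_n)\sim\kappa u(x_n)$.
\end{enumerate}
They hold as soon as $V(x_n)\geq|x_n|^N$ for some $N$ and all large $n$. In particular they hold if $x_n/|x_n|$ stays in a compact subset of $\O$.
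\end{theorem}

Connectedness is no restriction in Theorem~\ref{main}. Indeed, by Theorem~\ref{every}, rays lying in two different components of a cone lead to two different limits.

We now turn to geometric conditions. We say that $C$ has a \emph{continuous boundary} if, near each point of $\partial C\setminus\{0\}$ and in suitable orthonormal coordinates, it is the region above the graph of a continuous function. We say that $C$ is \emph{starlike} if $x_0+C\subset C$ for some $x_0\in C$. When $\O\neq\SS^{d-1}$, we denote by $k(\theta)$ the quasi-hyperbolic distance from a fixed point of $\O$ to $\theta$. This is the infimum of $\int ds/\mathrm{dist}(\cdot,\partial\O)$ over the paths joining these two points in $\O$.

\begin{theorem}\label{geom}
The conditions of Theorem~\ref{main} hold in each of the following cases:
\begin{enumerate}
\item $C$ has a continuous boundary;
\item $C$ is starlike;
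\item $d\geq3$ and $\sigma(k>s)=o\big((s^{-1}\log s)^{d-1}\big)$ as $s\to\infty$.
\end{enumerate}
On the other hand, in every dimension $d\geq3$:
\begin{enumerate}
\item[(4)] they fail for some connected cone with $\sigma(k>s)=O\big((s^{-1}\log s)^{d-1}\big)$;
\item[(5)] if $\psi>0$ and $\psi(\rho)=o(\rho^N)$ as $\rho\to0$ for every $N$, there are a connected cone and a sequence $x_n\to0$ such that $V(x_n)\geq\psi(|x_n|)$ and $(\W^C_{x_n,1})$ is not tight.
\end{enumerate}
\end{theorem}

Thus condition (3) and the polynomial bound of Theorem~\ref{every} are both optimal. Case (1) contains the Lipschitz cones and the H\"older cones of any exponent, and case (2) contains the convex cones. Case (3) contains the cones over John domains, for which $k$ has an exponential tail~\cite{SS91}.

The limit theorem goes back to Durrett, Iglehart and Miller~\cite{DIM77} for the half-line and to Shimura~\cite{Shi85} for planar cones. Garbit~\cite{Gar09} proved it in all dimensions for \emph{nice} cones, which have a supporting half-space and an interior ball at each boundary point other than the vertex. His theorem is an ingredient of the invariance principle of Duraj and Wachtel~\cite{DW20} for random walks in cones. For stable processes in Lipschitz cones, the limit of the one-dimensional distributions was obtained by Bogdan, Palmowski and Wang~\cite{BPW18} from the boundary Harnack principle. For Brownian motion that principle may fail above the graph of a continuous function~\cite{Aik16}, and we do not use it.

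As in~\cite{Gar09}, we start from the expansion of the heat kernel due to Ba\~nuelos and Smits~\cite{BS97}. For Lipschitz cones these authors proved that $m_j^2\leq Km_1^2/I_{\alpha_j}(1)$, where $I_\alpha$ is the modified Bessel function. Garbit deduced from this the convergence of the finite-dimensional distributions. Theorem~\ref{main} says that their inequality, relaxed by a factor $K^{\alpha_j}$, is both necessary and sufficient for the full limit theorem.

The closest work on arbitrary cones is that of Ancona~\cite{Anc12} on the Martin boundary at infinity, or equivalently at the vertex. He showed that the Martin kernel always converges non-tangentially, that it converges without restriction when $d\leq3$, and that it need not do so when $d\geq4$. Theorem~\ref{every} may be seen as a parabolic counterpart of the first statement. In contrast with the second, our counterexamples already occur for $d=3$.

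The proof of Theorem~\ref{geom} uses Gross's method~\cite{Gro75}, as applied to intrinsic ultracontractivity by Davies and Simon~\cite{DS84}. In that theory, quasi-hyperbolic conditions appear in~\cite{Ban91,Cip94,Aik15}, domains above a graph appear in~\cite{BB92,Aik15}, and rooms with narrow doors are a classical source of examples. Intrinsic ultracontractivity of $\O$ is necessary for our problem, but it is not sufficient (Remark~\ref{IU}).

Section~\ref{basic} collects the facts we need about the heat kernel. In Section~\ref{modes} we compare each term of its expansion with $V(x)$. The key step is the \emph{clock estimate} (Lemma~\ref{clock}), which shows that in any cone each term but the first is negligible. Theorems~\ref{main} and~\ref{every} are proved in Section~\ref{proofs}, and Theorem~\ref{geom} in Section~\ref{geometry}.

\subsubsection*{Notations}
As in~\cite{Gar09}, $\mu(f)$ is the integral of $f$ against $\mu$, and $\mu(A;f)$ is its integral over $A$. Points of $C$ are written $x=\rho\theta$ and $y=r\eta$, with $\theta,\eta\in\O$. The letter $K$ stands for a constant that may change from line to line and may depend on the cone, but not on $j$ or $x$. We abbreviate
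$$a_j=1+\alpha_j,\qquad G_j=\Gamma(1+\alpha_j)^{1/2}\;.$$

\section{Basic facts about the heat kernel}\label{basic}

\subsection{The skew product}
Under $W_x$ we have $X_t=R_t\,\Theta(H_t)$. Here $R=|X|$ is a Bessel process of index $\nu$, $H_t=\int_0^tR_s^{-2}ds$, and $\Theta$ is a spherical Brownian motion started at $\theta$ and independent of $R$. When killed on leaving $\O$, the process $\Theta$ has the transition density
$$q_s(\theta,\eta)=\sum_je^{-\lambda_js/2}m_j(\theta)m_j(\eta)\;.$$
This is bounded by the heat kernel of the sphere, hence by $Ks^{-(d-1)/2}$ for $s\leq1$. Taking $\eta=\theta$ and $s=a^{-2}$, and then integrating over $\theta$, we get for $a\geq1$
\begin{equation}\label{weyl}
\sum_{\alpha_j\leq a}m_j(\theta)^2\leq Ka^{d-1},\qquad \#\{j:\alpha_j\leq a\}\leq Ka^{d-1}\;,
\end{equation}
where $K$ depends only on $d$. In particular $\Vert m_j\Vert_\infty\leq K^{a_j}$, and the series $\sum_j2^{-\alpha_j}$ and $\sum_jA^{a_j}/G_j$ converge for every $A>0$.

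Let $P^\alpha_\rho$ be the law of the Bessel process of index $\alpha\geq0$ started at $\rho$. We use three classical facts about it (see~\cite{RY99}, Chapter XI). First, its transition density is
\begin{equation}\label{besseldens}
\frac rt\Big(\frac r\rho\Big)^{\alpha}e^{-\frac{\rho^2+r^2}{2t}}I_\alpha\Big(\frac{\rho r}t\Big)\;.
\end{equation}
For $\rho=0$ this becomes $r^{2\alpha+1}e^{-r^2/2t}/(2^\alpha\Gamma(\alpha+1)t^{\alpha+1})$. Second, if $\rho>0$ and $F\geq0$ is a functional of $(R_s)_{s\leq t}$, then
\begin{equation}\label{girsanov}
P^\nu_\rho\big(F\,e^{-\lambda_jH_t/2}\big)=P^{\alpha_j}_\rho\big(F\,(\rho/R_t)^{\gamma_j}\big)\;.
\end{equation}
Third, under $P^\alpha_\rho$ with $\rho>0$, there is a standard Brownian motion $B$ such that
\begin{equation}\label{lamperti}
\log(R_t/\rho)=B(H_t)+\alpha H_t\;.
\end{equation}

Put $S_\theta(s)=\int q_s(\theta,\eta)\,\sigma(d\eta)$. Conditioning on $R$ gives
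\begin{equation}\label{Vskew}
V(x)=P^\nu_\rho\big(S_\theta(H_1)\big)\;.
\end{equation}
In the same way, if $A$ is an event that depends only on $(R_s)_{s\leq1}$, then by~\eqref{girsanov}
\begin{equation}\label{htransform}
W_x\big(A\cap\{\tau_C>1\};u(X_1)\big)=u(x)P^{\alpha_1}_\rho(A)\;.
\end{equation}

\subsection{Expansion of the heat kernel}
Let $p^C(t,x,y)$ be the transition density of Brownian motion killed on leaving $C$. Conditioning on $R$ and using~\eqref{besseldens} and~\eqref{girsanov}, we obtain the formula of~\cite{BS97}, Lemma~1:
\begin{equation}\label{expansion}
p^C(t,x,y)=\frac{e^{-\frac{\rho^2+r^2}{2t}}}{t(\rho r)^{\nu}}\sum_{j\geq1}I_{\alpha_j}\Big(\frac{\rho r}{t}\Big)m_j(\theta)m_j(\eta)\;.
\end{equation}
No regularity of $\O$ is needed here. The power series of $I_\alpha$ shows that
\begin{equation}\label{besselbound}
I_{\alpha_j}(z)=\frac{(z/2)^{\alpha_j}}{G_j^2}\,J_j(z)\quad\mbox{with}\quad1\leq J_j(z)\leq\cosh z\;.
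\end{equation}
Together with~\eqref{weyl}, this makes the series converge absolutely and locally uniformly, which justifies the term by term integration. For $t=1$ we have $p^C(1,x,y)=\sum_jT_j(x,y)$, where
\begin{equation}\label{Tj}
T_j(x,y)=\frac{(\rho r)^{\gamma_j}m_j(\theta)m_j(\eta)}{2^{\alpha_j}G_j^2}\,e^{-\frac{\rho^2+r^2}2}J_j(\rho r)\;.
\end{equation}

\subsection{Transitions of the conditioned laws}
Let $t\in(0,1]$. By the Markov property, $\W^C_{x,1}(X_t\in dy)$ has the density
$$e_x(t,y)=\frac{p^C(t,x,y)}{V(x)}\,W_y(\tau_C>1-t)\;,$$
and the law of the shifted path $X_{t+\cdot}$ under $\W^C_{x,1}$ is
\begin{equation}\label{shifted}
\int_Ce_x(t,y)\,\W^C_{y,1-t}\,dy\;.
\end{equation}

\begin{lemma}\label{proba}
For each $t\in(0,1]$, the function $e(t,\cdot)$ is a probability density.
\end{lemma}
\begin{proof}
We claim that $\int_Ch(t,z)p^C(s,z,y)\,dz=h(t+s,y)$ for $s,t>0$. By orthogonality, only the first term of~\eqref{expansion} contributes to the integral. The claim is then the Chapman--Kolmogorov equation for the density~\eqref{besseldens} with $\alpha=\alpha_1$ and starting point $0$. For $t<1$, take $s=1-t$ and integrate over $y$ to get $\int e(t,z)\,dz=\int h(1,y)\,dy=1$. The case $t=1$ is the definition of $c$.
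\end{proof}

\section{The higher modes}\label{modes}

Throughout this section $C$ is an arbitrary connected open cone. We measure the size of the $j$-th term of the expansion by
$$b_j(x)=\rho^{\gamma_j}|m_j(\theta)|/G_j\;.$$

\subsection{Comparison with the survival probability}

\begin{lemma}\label{compare}
For all $x\in C$ with $|x|\leq1$, all $j\geq1$ and all $M\geq1$,
\begin{align}
b_j(x)&\leq K^{a_j}V(x)\;,\label{lower}\\
\int_C|T_j(x,y)|\,dy&\leq K^{a_j}b_j(x)\;,\label{upper}\\
\int_{|y|\leq M}|T_j(x,y)|\,dy&\leq (KM^d)^{a_j}\,b_j(x)/G_j\;,\label{local}\\
\int_C|T_1(x,y)-\kappa u(x)e(1,y)|\,dy&\leq K|x|^2u(x)\;.\label{first}
\end{align}
\end{lemma}
\begin{proof}
Since $p^C(1,y,z)\leq1$, symmetry and the semigroup property give
$$p^C(3,x,x)=\iint p^C(1,x,y)\,p^C(1,y,z)\,p^C(1,z,x)\,dy\,dz\leq V(x)^2\;.$$
On the diagonal all the terms of~\eqref{expansion} are nonnegative. Keeping only the $j$-th and using $J_j\geq1$, we find that $p^C(3,x,x)\geq\frac13e^{-1/3}6^{-\alpha_j}b_j(x)^2$. This proves~\eqref{lower}.

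Next, we have $\int|m_j|\,d\sigma\leq K$ and $e^{-r^2/2}\cosh(\rho r)\leq e^{1-r^2/4}$. So~\eqref{Tj} yields
$$\int_C|T_j(x,y)|\,dy\leq K\,\frac{b_j(x)}{G_j}\int_0^\infty r^{\gamma_j+d-1}e^{-r^2/4}\,dr\;.$$
The last integral equals $2^{\gamma_j+d-1}\Gamma(\frac{\gamma_j+d}2)$, which is at most $K^{a_j}G_j$ by Stirling's formula. This is~\eqref{upper}. The same integral over $[0,M]$ is at most $M^{\gamma_j+d}$, which gives~\eqref{local}.

Finally, $T_1(x,y)=\kappa u(x)e(1,y)\,e^{-\rho^2/2}J_1(\rho r)$, and the product of the last two factors differs from $1$ by at most $\rho^2\cosh r$. This gives~\eqref{first}.
\end{proof}

The case $j=1$ of~\eqref{lower} shows that
$$w(x):=\kappa u(x)/V(x)$$
is bounded on $\{x\in C:|x|\leq1\}$.

\subsection{The clock estimate}
For $j\geq2$ we now improve the bound $b_j=O(V)$ to $b_j=o(V)$. The idea is that the $j$-th mode is carried by the paths whose angular clock $H_1$ is close to $\alpha_j^{-1}\log(1/\rho)$, and these paths contribute almost nothing to the first mode.

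\begin{lemma}\label{clock}
For each $j\geq2$, we have $b_j(x)/V(x)\to0$ as $x\in C\to0$.
\end{lemma}
\begin{proof}
Fix $j\geq2$. For any $\delta>0$,
\begin{align*}
\frac{e^{-\lambda_j/2}|m_j(\theta)|}{\Vert m_j\Vert_\infty}\leq S_\theta(1)
&\leq K\sigma(m_1<\delta)+\frac1\delta\int q_1(\theta,\eta)m_1(\eta)\,\sigma(d\eta)\\
&\leq K\sigma(m_1<\delta)+m_1(\theta)/\delta\;.
\end{align*}
Since $\sigma(m_1<\delta)\to0$ as $\delta\to0$, for each $\epsilon>0$ there is a constant $K_\epsilon$ such that $|m_j|\leq\epsilon+K_\epsilon m_1$ on $\O$. Integrating this inequality against $q_s(\theta,\cdot)$, we get for all $s>0$
\begin{equation}\label{split}
e^{-\lambda_js/2}|m_j(\theta)|\leq\epsilon S_\theta(s)+K_\epsilon e^{-\lambda_1s/2}m_1(\theta)\;.
\end{equation}
Choose $\bar\alpha\in(\alpha_1,\alpha_j)$ and consider the event
$$A_\rho=\{1\leq R_1\leq2,\ \bar\alpha H_1\leq\log(1/\rho)\}\;.$$
Put $s=H_1$ in~\eqref{split} and integrate over $A_\rho$ with respect to $P^\nu_\rho$. By~\eqref{girsanov} and~\eqref{Vskew},
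\begin{equation}\label{tilted}
2^{-\gamma_j}G_j\,b_j(x)\,P^{\alpha_j}_\rho(A_\rho)\leq\epsilon V(x)+K_\epsilon u(x)\,P^{\alpha_1}_\rho(A_\rho)\;.
\end{equation}

Let $\alpha\geq0$ and let $\rho\to0$. Under $P^\alpha_\rho$, the law of $R_1$ converges to a law with a positive density on $(0,\infty)$. Hence, by~\eqref{lamperti}, the variables $B(H_1)+\alpha H_1-\log(1/\rho)$ are tight. This forces $H_1\to\infty$ in probability. Therefore $B(H_1)/H_1\to0$ and $\log(1/\rho)/H_1\to\alpha$ in probability. It follows that
$$P^{\alpha_j}_\rho(A_\rho)\to P^{\alpha_j}_0(1\leq R_1\leq2)>0\qquad\mbox{and}\qquad P^{\alpha_1}_\rho(A_\rho)\to0\;.$$
These two probabilities do not depend on $\theta$. Since $u/V$ is bounded near the vertex, \eqref{tilted} shows that $\limsup_{x\to0}b_j(x)/V(x)$ is at most a fixed multiple of $\epsilon$.
\end{proof}

\subsection{Two consequences}

\begin{proposition}\label{universal}
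For all $M\geq1$ and $N>0$, as $x\in C\to0$,
\begin{equation}\label{vague}
\int_{|y|\leq M}|e_x(1,y)-w(x)e(1,y)|\,dy\to0
\end{equation}
and
\begin{equation}\label{poly}
V(x)=\kappa u(x)+o(V(x))+O(|x|^N)\;.
\end{equation}
\end{proposition}
\begin{proof}
By~\eqref{first} and~\eqref{local}, the integral in~\eqref{vague} is at most
$$K|x|^2w(x)+\sum_{j\geq2}\frac{(KM^d)^{a_j}}{G_j}\,\frac{b_j(x)}{V(x)}\;.$$
Each term of the series tends to $0$ by Lemma~\ref{clock}. By~\eqref{lower}, the series is dominated by a convergent series that does not depend on $x$. This proves~\eqref{vague}.

By~\eqref{first} and~\eqref{upper},
$$|V(x)-\kappa u(x)|\leq K|x|^2u(x)+\sum_{j\geq2}K^{a_j}b_j(x)\;.$$
The first term and the finitely many terms with $\gamma_j<N$ are $o(V(x))$, by Lemma~\ref{clock}. For the others we use $b_j(x)\leq|x|^NK^{a_j}/G_j$, so their sum is $O(|x|^N)$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{every}}\label{proofs}

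In Sections~\ref{away} and~\ref{tight}, we fix a sequence $x_n\in C\to0$ such that $w(x_n)\to1$.

\subsection{Convergence away from time zero}\label{away}

\begin{lemma}\label{tv}
For each $t\in(0,1]$, the law of $X_{t+\cdot}$ under $\W^C_{x_n,1}$ converges in total variation to
$$Q_t=\int_Ce(t,y)\,\W^C_{y,1-t}\,dy\;.$$
\end{lemma}
\begin{proof}
Put $E(y)=t^{-d/2}\exp\big(\frac{|y|^2}{2t^2}-\frac{|y|^2}{2t}\big)$. From~\eqref{expansion} and~\eqref{density} we read that
$$p^C(t,x,y)=e^{\frac{\rho^2}2-\frac{\rho^2}{2t}}E(y)\,p^C(1,x,y/t),\qquad h(t,y)=E(y)\,e(1,y/t)\;.$$
Hence~\eqref{vague} implies that $e_{x_n}(t,\cdot)\to e(t,\cdot)$ in $L^1$ of every bounded set. All these functions are probability densities (Lemma~\ref{proba}), so the convergence holds in $L^1(C)$. We conclude by~\eqref{shifted}.
\end{proof}

\subsection{Tightness}\label{tight}

\begin{proposition}\label{limit}
The sequence $(\W^C_{x_n,1})$ converges weakly on $\C_\infty$. Its limit does not depend on $(x_n)$ and has the entrance density~\eqref{density}.
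\end{proposition}
\begin{proof}
Let $\epsilon,\delta>0$ and $t\in(0,1)$, and put $A_t=\{\sup_{s\leq t}|X_s|>\epsilon\}$. We distinguish according to whether $u(X_1)<\delta$ or not. By~\eqref{htransform},
$$\W^C_{x,1}(A_t)\leq\W^C_{x,1}(u(X_1)<\delta)+\frac{u(x)}{\delta V(x)}\,P^{\alpha_1}_\rho(A_t)\;.$$
Doob's inequality for the submartingale $R^2$ bounds the last probability by $(\rho^2+(2\alpha_1+2)t)/\epsilon^2$. Using Lemma~\ref{tv} at time $1$, we get
$$\limsup_{n\to\infty}\W^C_{x_n,1}(A_t)\leq\int_{\{u<\delta\}}e(1,y)\,dy+\frac{Kt}{\delta\epsilon^2}\;.$$
Letting first $t$ and then $\delta$ go to $0$ gives
\begin{equation}\label{small}
\lim_{t\to0}\limsup_{n\to\infty}\W^C_{x_n,1}(A_t)=0\;.
\end{equation}

The modulus of continuity of a path on $[0,T]$ is at most $2\sup_{s\leq t}|X_s|$ plus its modulus of continuity on $[t,T]$. For fixed $t$, the laws of $X_{t+\cdot}$ are tight by Lemma~\ref{tv}. Together with~\eqref{small}, this shows that $(\W^C_{x_n,1})$ is tight (\cite{Bil99}, Theorem~7.3). Under any limit point, $X_0=0$ and $X_{t+\cdot}$ has the law $Q_t$ for every $t\in(0,1]$. These properties determine the law.
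\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{every}]
If $V(x_n)\geq|x_n|^N$ for large $n$, then~\eqref{poly}, applied with $N+1$, gives (c). Since $V\geq u/K$ near the vertex, this applies when $x_n/|x_n|$ stays in a compact subset of $\O$. In particular, sequences with $w(x_n)\to1$ exist. We define $\W^C_{0,1}$ as the limit given by Proposition~\ref{limit}.

Then (c) implies (a), and clearly (a) implies (b). Assume (b), and let $w_\infty$ be a limit point of the bounded sequence $(w(x_n))$. Along a subsequence, \eqref{vague} gives
\begin{equation}\label{mass}
\W^C_{x_n,1}(|X_1|\leq M)\to w_\infty\int_{|y|\leq M}e(1,y)\,dy
\end{equation}
for every $M\geq1$. By tightness, the right-hand side tends to $1$ as $M\to\infty$. So $w_\infty=1$, which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\alpha_j\geq\alpha_2>0$ for $j\geq2$, Stirling's formula shows that (iii) is equivalent to the existence of a constant $K$ such that
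\begin{equation}\label{crit}
|m_j|\leq K^{a_j}G_j\,m_1\quad\mbox{on }\O,\mbox{ for all }j\;.
\end{equation}

If (i) holds, every sequence $x_n\to0$ satisfies (b). Hence $w(x)\to1$ as $x\to0$, and (ii) follows.

If (ii) holds, then~\eqref{lower}, used on the sphere of radius $\rho$, gives~\eqref{crit}.

Now assume~\eqref{crit} and put $\omega=\min(2,\alpha_2-\alpha_1)$. Then $b_j(x)\leq K^{a_j}|x|^{\alpha_j-\alpha_1}u(x)$. Moreover, for $|x|\leq1/(2K)$,
$$\sum_{j\geq2}K^{a_j}|x|^{\alpha_j-\alpha_1}\leq K^{a_2}|x|^{\alpha_2-\alpha_1}\sum_{j\geq2}2^{\alpha_2-\alpha_j}\;.$$
So~\eqref{upper} and~\eqref{first} give
\begin{equation}\label{rate}
\int_C|p^C(t,x,y)-\kappa u(x)h(t,y)|\,dy=O\big(|x|^\omega u(x)\big)
\end{equation}
for $t=1$. In particular $w(x)=1+O(|x|^\omega)$, and (i) follows from Theorem~\ref{every}. By Brownian scaling, \eqref{rate} holds for each fixed $t\in(0,1]$. Multiplying the integrand by $W_y(\tau_C>1-t)/V(x)$, we get $\Vert e_x(t,\cdot)-e(t,\cdot)\Vert_1=O(|x|^\omega)$. The total variation bound then follows from~\eqref{shifted}.

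Finally, if (ii) fails, we can choose $x_n$ with $|x_n|=1/n$ and $w(x_n)\to0$. Then~\eqref{mass} holds with $w_\infty=0$.
\end{proof}

\begin{remark}
The properties of the meander found in~\cite{Gar09} hold in every connected cone. Since $X_{t+\cdot}$ has the law $Q_t$, the meander stays in $C$ during $(0,1]$. The identity in the proof of Lemma~\ref{proba} then gives $\W^C_{0,1}(\tau_C>t)=\int_Ch(t,y)\,dy=t^{-\gamma_1/2}$ for $t\geq1$.
\end{remark}

\section{Proof of Theorem~\ref{geom}}\label{geometry}

\subsection{A variational test}
Put $\ell=\log(1/m_1)$. This function is bounded below. For $a>\sqrt{\lambda_1}$, define
$$\Psi(a)=\sup\Big\{\int g^2\ell\,d\sigma:\ g\in C_c^\infty(\O),\ \Vert g\Vert_2=1,\ \Vert\nabla g\Vert_2\leq a\Big\}\;,$$
and let
$$\beta=\limsup_{a\to\infty}\frac{\Psi(a)}{a\log a}\in[0,\infty]\;.$$

\begin{proposition}\label{test}
The conditions of Theorem~\ref{main} hold if $\beta<1/\pi$, and they fail if $\beta>1/2$.
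\end{proposition}

We make no claim that these two constants are optimal. When $\beta$ lies between them, one has to go back to (ii) or (iii).

\begin{proof}
Suppose $\beta<1/\pi$. Let $g\in H^1_0(\O)$ satisfy $\Vert g\Vert_2=1$ and $\Vert\nabla g\Vert_2<a$, where $a\geq1$. By density and Fatou's lemma, $\int g^2\ell\,d\sigma\leq\Psi(a)$. By the Jensen and Sobolev inequalities, $\int g^2\log g^2\,d\sigma\leq K\log(2a)$. Hence
\begin{equation}\label{logsob}
\int g^2\log\frac{g^2}{m_1^2}\,d\sigma\leq\frac2\pi\,a\log a+K\;.
\end{equation}

We use the ground state representation (\cite{Dav89}, Chapter~4). Let $\mu=m_1^2\sigma$, and let $\E$ be the closure in $L^2(\mu)$ of the form $\int|\nabla\phi|^2d\mu$ on $C_c^\infty(\O)$. Its domain is $\{\phi:m_1\phi\in H^1_0(\O)\}$, which is stable under composition with Lipschitz functions vanishing at $0$. On this domain,
$$\E(\phi,\phi)=\Vert\nabla(m_1\phi)\Vert_2^2-\lambda_1\Vert m_1\phi\Vert_2^2\;.$$
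The function $f=m_j/m_1$ satisfies $\E(f,\phi)=(\lambda_j-\lambda_1)\mu(f\phi)$ for all $\phi$ in the domain.

Fix $M>0$ and put $f_M=\min(|f|,M)$. For $p\geq2$, set
$$\phi=ff_M^{p-2},\qquad\varphi=ff_M^{p/2-1},\qquad Z(p)=\mu(\varphi^2)=\mu(f\phi)\;.$$
A direct computation on $\{|f|<M\}$ and on $\{|f|>M\}$ shows that $|\nabla\varphi|^2\leq\frac{p^2}{4(p-1)}\nabla f\cdot\nabla\phi$ almost everywhere. Therefore $g=m_1\varphi/\sqrt{Z(p)}$ satisfies $\Vert g\Vert_2=1$ and
$$\Vert\nabla g\Vert_2^2\leq\lambda_1+\frac{p^2(\lambda_j-\lambda_1)}{4(p-1)}<A_p^2,\qquad\mbox{where }A_p=\frac{p\,a_j}{2\sqrt{p-1}}\;.$$
Since $f_M^p\leq\varphi^2$, we have $Z'(p)=\mu(\varphi^2\log f_M)\leq p^{-1}\mu(\varphi^2\log\varphi^2)$. With~\eqref{logsob}, this gives
$$\frac d{dp}\,\frac{\log Z(p)}p\leq\frac1{p^2}\int g^2\log\frac{g^2}{m_1^2}\,d\sigma\leq\frac1{p^2}\Big(\frac2\pi A_p\log A_p+K\Big)\;.$$
Now $Z(2)=1$, and $Z(p)^{1/p}\geq\Vert f_M\Vert_{L^p(\mu)}\to\Vert f_M\Vert_\infty$ as $p\to\infty$. Integrating over $p$ and letting $M\to\infty$, we obtain
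$$\log\Vert f\Vert_\infty\leq\frac{a_j\log a_j}\pi\int_2^\infty\frac{dp}{p\sqrt{p-1}}+Ka_j=\frac12\,a_j\log a_j+Ka_j\;.$$
By Stirling's formula, this is~\eqref{crit}.

Conversely, suppose that~\eqref{crit} holds. We must show that $\beta\leq1/2$. Fix $b>1/2$ and put $s_j=\frac b2\sqrt{1+\lambda_j}\,\log(1+\lambda_j)$. By~\eqref{crit}, $\log\Vert m_j/m_1\Vert_\infty\leq(\frac1{2b}+o(1))s_j$ as $j\to\infty$. In view of~\eqref{weyl}, there is a $\delta>0$ such that
$$\sum_{s_j\leq s}|m_j|\leq Ke^{(1-\delta)s}m_1\qquad\mbox{for all }s\geq0\;.$$
Let $g=\sum c_jm_j$ be admissible in the definition of $\Psi(a)$. On the set $\{\ell>s\}$ we have $|\sum_{s_j\leq s}c_jm_j|\leq Ke^{-\delta s}$. The remaining part of $g$ has norm at most $1$, so
$$\int_{\{\ell>s\}}g^2\,d\sigma\leq\sum_{s_j>s}c_j^2+Ke^{-\delta s}\;.$$
Integration over $s\geq0$ gives $\int g^2\ell\,d\sigma\leq\sum c_j^2s_j+K$. The function $z\mapsto\sqrt z\log z$ is increasing and concave on $[1,\infty)$, and $\sum c_j^2\lambda_j\leq a^2$. By Jensen's inequality,
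$$\Psi(a)\leq\tfrac b2\sqrt{1+a^2}\,\log(1+a^2)+K\;.$$
Thus $\beta\leq b$ for every $b>1/2$.
\end{proof}

\subsection{Continuous boundaries and starlike cones}

\begin{lemma}\label{segment}
Suppose that each $\xi\in\partial\O$ has an open neighborhood $U$ in $\RR^d$ and a vector $v$ such that:
\begin{itemize}
\item $(U\cap C)+tv\subset C$ for all $t\in[0,1]$;
\item $(U\cap C)+v$ is relatively compact in $C$.
\end{itemize}
Then $\Psi(a)=O(a)$, so that $\beta=0$.
\end{lemma}
\begin{proof}
Since $u$ is positive and harmonic, $\Delta\log u=-|\nabla\log u|^2$. For $F\in C_c^\infty(C)$, an integration by parts gives $\int F^2|\nabla\log u|^2=2\int F\,\nabla F\cdot\nabla\log u$. Hence
$$\Vert F\,\nabla\log u\Vert_2\leq2\Vert\nabla F\Vert_2\;.$$
Let $(U,v)$ be as in the statement and let $F\in C_c^\infty(U\cap C)$. The translates $F_t=F(\cdot-tv)$, $t\in[0,1]$, belong to $C_c^\infty(C)$, and
$$\frac d{dt}\int F_t^2\log u=\int F_t^2\;v\cdot\nabla\log u\leq2|v|\,\Vert F\Vert_2\Vert\nabla F\Vert_2\;.$$
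Since $u$ is bounded below on $(U\cap C)+v$, it follows that
\begin{equation}\label{push}
\int F^2\log(1/u)\leq K\Vert F\Vert_2^2+2|v|\,\Vert F\Vert_2\Vert\nabla F\Vert_2\;.
\end{equation}

The points of $\O$ also satisfy the hypothesis, with $v=0$. Cover $\overline\O$ by finitely many such neighborhoods $U_i$. Choose $\zeta\in C_c^\infty(0,\infty)$ with $\int\zeta(r)^2r^{d-1}dr=1$, supported so close to $1$ that the $U_i$ cover the compact set $\{y\in\overline C:|y|\in\mathrm{supp}\,\zeta\}$. Then choose $\chi_i\in C_c^\infty(U_i)$ with $\sum\chi_i^2=1$ on that set.

Let $g$ be admissible in the definition of $\Psi(a)$. Apply~\eqref{push} to the functions $F(r\eta)=\chi_i(r\eta)\zeta(r)g(\eta)$ and sum over $i$. Since $\log(1/u(r\eta))=\ell(\eta)-\gamma_1\log r$, we get $\int g^2\ell\,d\sigma\leq K(1+a)$.
\end{proof}

If $C$ has a continuous boundary, the hypothesis of Lemma~\ref{segment} holds with a small ball $U$ and a short vector $v$ pointing upwards from the graph.

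If $x_0+C\subset C$ with $x_0\in C$, then $tx_0+C\subset C$ for all $t\geq0$ by homogeneity. We may then take $U=B(\xi,1)$ and $v=Tx_0$, where $T$ is so large that $C$ contains the closed ball of center $Tx_0$ and radius $2$.

By Proposition~\ref{test}, this proves cases (1) and (2) of Theorem~\ref{geom}.

\subsection{The quasi-hyperbolic condition}\label{qh}
We now treat case (3). Put $n=d-1\geq2$. The interior gradient estimate for positive solutions of $Lm+\lambda_1m=0$ gives $|\nabla\ell|\leq K/\mathrm{dist}(\cdot,\partial\O)$. Hence $\ell\leq K(1+k)$.

Let $a\geq1$ and let $g$ be admissible in the definition of $\Psi(a)$. Define $p$ by $\frac1p=\frac12-\frac3{4n}$. The Gagliardo--Nirenberg inequality on the sphere gives $\Vert g\Vert_p\leq Ka^{3/4}$. By H\"older's inequality,
$$\int_{\{k>s\}}g^2\,d\sigma\leq Ka^{3/2}\,\sigma(k>s)^{3/(2n)}\;.$$
Fix $\epsilon>0$. For large $s$ we have $\sigma(k>s)\leq(\epsilon s^{-1}\log s)^n$. Put $s_0=\epsilon a\log a$. For $a$ large enough,
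$$\int g^2k\,d\sigma\leq s_0+K(\epsilon a)^{3/2}\int_{s_0}^\infty\Big(\frac{\log s}s\Big)^{3/2}ds\leq K\epsilon\,a\log a\;,$$
where $K$ does not depend on $\epsilon$. So $\beta=0$, and Proposition~\ref{test} applies.

\subsection{Counterexamples}
Let $d\geq3$. In this section the constants $K$ depend only on $d$.

Let $B_0$ be an open hemisphere with pole $o$. On a great circle contained in $\partial B_0$, let $\xi_i$, $i\geq1$, be the point with arc length coordinate $2^{-i}$. Put $r_i=2^{-i-4}$, and let $h_i\in(0,r_i/2)$ be parameters to be chosen later. Let $\theta_i\notin B_0$ be the point of the meridian through $\xi_i$ at distance $r_i-h_i$ from $\xi_i$, and let $B_i$ be the open spherical cap with center $\theta_i$ and radius $r_i$.

The caps $B_i$, $i\geq1$, have disjoint closures, and $B_i$ penetrates $B_0$ to the depth $h_i$. We take for $C$ the cone over the connected open set
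$$\O=\bigcup_{i\geq0}B_i\;.$$

\begin{lemma}\label{door}
For $i\geq1$, we have $m_1\leq K\sqrt{h_i/r_i}$ on the cap with center $\theta_i$ and radius $r_i/2$.
\end{lemma}
\begin{proof}
Since $\O\supset B_0$, we have $\lambda_1\leq d-1$, and so $\Vert m_1\Vert_\infty\leq K$ by~\eqref{weyl}. By Harnack's inequality, it suffices to bound $m_1(\theta_i)$.

Start $\Theta$ at $\theta_i$, and let $T$ be its exit time from $B_i$. The process $e^{(d-1)s/2}\,\theta_i\cdot\Theta_s$ is a martingale, so $\mathbb E(e^{(d-1)T/2})\leq1/\cos r_i\leq2$. The process $e^{\lambda_1s/2}m_1(\Theta_s)$, set equal to $0$ from the exit time of $\O$ on, is also a martingale. Since $\partial B_i\cap\O=\partial B_i\cap B_0$, optional stopping gives
$$m_1(\theta_i)\leq K\,\mathbb E\big(\Theta_T\in B_0;\,e^{\lambda_1T/2}\big)\;.$$
By symmetry, $\Theta_T$ is uniform on $\partial B_i$ and independent of $T$. A point of $\partial B_i$ lies in $B_0$ if and only if the angle $\vartheta$ at $\theta_i$ between that point and $o$ satisfies $\cos\vartheta>\tan(r_i-h_i)/\tan r_i$. This implies $\vartheta\leq K\sqrt{h_i/r_i}$. Since $d\geq3$, this event has probability at most $K\sqrt{h_i/r_i}$.
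\end{proof}

\begin{proof}[Proof of Theorem~\ref{geom} (4)]
The cap of Lemma~\ref{door} carries a test function $g$ with $\Vert g\Vert_2=1$ and $\Vert\nabla g\Vert_2\leq K_0/r_i$, where $K_0\geq1$ depends only on $d$. Hence $\Psi(K_0/r_i)\geq\frac12\log(r_i/h_i)-K$. Choose $h_i$ so that
$$\log(r_i/h_i)=2K_0\,r_i^{-1}\log(1/r_i)\;.$$
Then $\beta\geq1$, and the conditions of Theorem~\ref{main} fail by Proposition~\ref{test}.

It remains to estimate $k$, for which we take $o$ as base point. Let $\delta_i$ be the distance to $\partial B_i$, and put $r_0=\pi/2$. On $B_0$ we have $k\leq\log(r_0/\delta_0)$. To reach a point of $B_i$, follow the meridian from $o$ to $\theta_i$ and then move radially. The meridian passes through a point at distance $h_i/2$ from both $\partial B_0$ and $\partial B_i$. This gives, on $B_i$,
$$k\leq\log\frac\pi{h_i}+\log\frac{2r_i}{h_i}+\log\frac{r_i}{\delta_i}\leq Ki2^i+\log\frac{r_i}{\delta_i}\;.$$
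For each $i\geq0$, the part of $B_i$ where $\log(r_i/\delta_i)>s/2$ has measure at most $Ke^{-s/2}r_i^{d-1}$. Therefore, for large $s$,
$$\sigma(k>s)\leq Ke^{-s/2}+K\sum_{i:\,Ki2^i>s/2}r_i^{d-1}=O\big((s^{-1}\log s)^{d-1}\big)\;.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geom} (5)]
Apply~\eqref{lower} with $j=1$ to the circular cone over $B_i$, which is contained in $C$. We obtain $V(\rho\theta_i)\geq c_i\rho^{N_i}$ for $\rho\leq1$, where the positive numbers $c_i$ and $N_i$ depend only on $d$ and $r_i$.

Choose $\rho_i<1/i$ such that $c_i\rho_i^{N_i}\geq\psi(\rho_i)$. Then choose $h_i$ so small that Lemma~\ref{door} gives $m_1(\theta_i)\leq\psi(\rho_i)/i$. The points $x_i=\rho_i\theta_i$ satisfy $V(x_i)\geq\psi(|x_i|)$ and $u(x_i)/V(x_i)\leq1/i$. By Theorem~\ref{every}, the sequence $(\W^C_{x_i,1})$ is not tight.
\end{proof}

\begin{remark}\label{IU}
The domain $\O$ is called intrinsically ultracontractive if, for each $s>0$, the ratio $q_s(\theta,\eta)/(m_1(\theta)m_1(\eta))$ is bounded. By~\eqref{weyl}, this holds whenever $\log\Vert m_j/m_1\Vert_\infty\leq Ka_j\log a_j+K$ for all $j$, and in particular under (iii).

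For the example of Theorem~\ref{geom}~(4), the computation of Section~\ref{qh}, with a fixed large $\epsilon$, gives $\beta<\infty$. The first part of the proof of Proposition~\ref{test} then gives the above bound on $m_j/m_1$. So the base of this cone is intrinsically ultracontractive, although the limit theorem fails.
\end{remark}

\end{document}
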